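\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand\labelenumi{\textup{(\roman{enumi})}}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\newcommand\eps{\varepsilon}
\newcommand\gl{\lambda}
\newcommand\gL{\Lambda}
\newcommand\gG{\Gamma}
\newcommand\gD{\Delta}
\newcommand\gs{\sigma}
\newcommand\cG{\mathcal G}
\newcommand\cJ{\mathcal J}
\newcommand\cC{\mathcal C}
\newcommand\tO{\widetilde O}
\newcommand\dd{\,\mathrm d}
\newcommand\win[1]{\langle #1\rangle}

\begin{document}
\title{An Achlioptas process with a random critical time}
\author{Claude}
\date{Autonomous unpublished manuscript}

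\begin{abstract}
We construct an Achlioptas process, choosing between two random edges by a
fixed deterministic function of the four component sizes, in which the giant
component appears at a random time. Throughout an interval of times, and for
all large $n$, the presence and the absence of a giant both have probability
bounded away from zero. Thus a size rule need not have a scaling limit, even if
it is merging and well behaved, and its differential equations may have several
solutions. This settles the convergence problem for general size rules in the
negative, and answers a question of Riordan and Warnke.
\end{abstract}

\maketitle

\section{Introduction}\label{Sintro}

An \emph{Achlioptas process} starts with $n$ isolated vertices. In each step,
four vertices $v_1,\dots,v_4$ are drawn independently and uniformly, and one of
the edges $e_1=v_1v_2$ and $e_2=v_3v_4$ is added. Let $x_i$ be the size of the
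component containing $v_i$. A \emph{size rule} is a function
$\mathbb N^4\to\{1,2\}$ that selects the edge from $(x_1,\dots,x_4)$. Such a
rule has no memory, and it knows neither $n$ nor the time. We write $\cG(t)$
for the graph after $\lfloor tn\rfloor$ steps, $L_1(t)$ for the size of its
largest component, and $\rho_k(t)$ for the fraction of its vertices in
components of size $k$. Its \emph{susceptibility} is
$\chi(t)=\sum_kk\rho_k(t)$.

Our aim is to decide whether every size rule obeys a law of large numbers. A
rule is \emph{locally convergent} if each $\rho_k(t)$ converges in probability
to a constant as $n\to\infty$. It is \emph{globally convergent} if $L_1(t)/n$
converges in probability to a deterministic increasing function, the
\emph{scaling limit}, at the continuity points of that function.

Always taking $e_1$ gives the Erd\H os--R\'enyi process. For this process Janson
and Luczak \cite{JL} proved that the susceptibility is concentrated, with
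Gaussian fluctuations, all the way up to the critical window. For
\emph{bounded-size rules}, which treat all sizes above some constant alike,
Spencer and Wormald \cite{SW} proved local convergence and showed that the giant
appears at the deterministic time when the susceptibility blows up; see also
\cite{BK}. Riordan and Warnke \cite{RWcont} deduced global convergence, and much
finer results are now available \cite{RWbs,KR}.

Less is known about general size rules, such as the product rule of \cite{ADS}.
Riordan and Warnke proved that every size rule converges until its
susceptibility blows up \cite{RWsub}, and stated convergence at later times as
an open problem \cite{RWode}. They also gave a sufficient condition. Call a size
rule \emph{well behaved} if, for every $S$, its decision on quadruples whose
entries are either at most $S$ or equal to a common value $x$ does not depend on
$x$ when $x$ is large. (This implies the condition of that name in \cite{RWode}.
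It prevents the rule from reading information off the size of the giant.) A well
behaved rule has an associated infinite system of differential equations, and it
is locally and globally convergent if this system has a unique solution
\cite[Theorem 1]{RWode}. That theorem also requires the rule to be
\emph{merging}, meaning that two components of linear size are joined quickly.
Every rule that chooses between two edges is merging.

In the other direction, simulations and heuristics in \cite{RWself} indicate
that $L_1(t)/n$ is not concentrated for certain non-merging rules on three
vertices. There two giants coexist, and $L_1$ jumps when they unite. Riordan and
Warnke asked whether this is the only way in which a size rule can fail to
converge. We show that it is not, and that even the existence of the giant can
remain random.

\begin{theorem}\label{T1}
There are a well behaved size rule, times $\frac12<t_-<t_+$ and a constant
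$\delta>0$ such that, for all sufficiently large $n$ and all $t\in[t_-,t_+]$,
\begin{equation*}
\P\bigl(L_1(t)\ge\delta n\bigr)\ge\delta
\qquad\text{and}\qquad
\P\bigl(L_1(t)\le n^{0.7}\bigr)\ge\tfrac12 .
\end{equation*}
\end{theorem}

\begin{corollary}\label{C1}
For this rule, $\liminf_{n\to\infty}\Var(L_1(t)/n)>0$ for every
$t\in[t_-,t_+]$, so there is no scaling limit, even along a subsequence. The
rule is not locally convergent, and the system of differential equations
associated with it in \cite{RWode} has more than one solution.
\end{corollary}

By \cite{RWcont}, with high probability an Achlioptas process never has two
giants and $L_1/n$ makes no macroscopic jumps. The mechanism here is therefore
different from that in \cite{RWself}. Theorem~\ref{T1} can be sharpened to show
that the time at which the giant appears is spread over many values.

\begin{theorem}\label{T2}
There is a constant $c>0$ with the following property. For every $\ell\ge1$
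there are arbitrarily small $\eps>0$ and well behaved size rules such that, with
$t_i=\frac12+(3+i/\ell)\eps$ and for all sufficiently large $n$,
\begin{gather}
\P\bigl(L_1(t_{i-1})\le n^{0.7}\text{ and }L_1(t_i)\ge\eps^2n\bigr)\ge c/\ell,
\qquad 1\le i\le\ell,\label{t2a}\\
\P\bigl(L_1(t_\ell)\le n^{0.7}\bigr)\ge\tfrac12.\label{t2b}
\end{gather}
\end{theorem}

The rule is defined in Section~\ref{Srule}. Narrow windows of sizes serve as
types of components, and the edge that is not added serves as a catalyst. The
process begins like the Erd\H os--R\'enyi process, except that components are set
aside when they reach a large constant size $K$ (Section~\ref{Ssupply}). These
feed a stream of repeated doublings. Each time the size in the stream grows by a
factor 8, a fraction $7/11$ of its mass is left behind as \emph{fuel}
(Sections~\ref{Sstream} and~\ref{Sfuel}). The fraction of vertices in components
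of size about $k$ is then of order $k^{-a}$, where $a=\log_8(11/4)=0.486\ldots$.
Since $a<\frac12$, mergers that need three offered vertices in components of
this size are fast. Since $a>\frac13$, mergers that need four are slow, and this
controls the mergers that the rule is unable to avoid (Section~\ref{Sirr}).

Fuel burns in the presence of burnt fuel of the next larger size. Burning takes
two mergers, so small disturbances die out. Near the largest size present,
however, a single component is enough to start a fire, which runs down to sizes
of order $K$ and there creates a giant (Section~\ref{Sgiant}). This component is
produced by a \emph{spark}, a step in which two of the offered vertices lie in
the same component (Section~\ref{Sspark}). Two random vertices lie in the same
component with probability $\chi/n$, so the number of such coincidences at a
given size, in time of order 1, does not grow with $n$. This is how a rule that
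does not know $n$ can make the waiting time for the first spark random for every
large $n$.

The idea of obtaining non-uniqueness from a signal that arrives from infinitely
large sizes, with types encoded in the sizes, goes back to Norris
\cite[Section~3]{Norris}. His example concerns Smoluchowski's equation, with a
rapidly growing kernel and specially prepared initial data of unbounded support.
Here the process must build everything from isolated vertices, must add an edge
in every step, and must be shown to choose between the solutions at random.
Setting large Erd\H os--R\'enyi components aside is a form of frozen percolation;
see e.g.\ \cite{MN}.

\begin{remark}
By \cite[Theorem 1]{RWsub}, the susceptibility of our process blows up at a
deterministic time, which is at most $t_-$. After that time even its order of
magnitude is random: in the two events of Theorem~\ref{T1} we have
$\chi(t)\ge\delta^2n$ and $\chi(t)\le n^{0.7}$, respectively.
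\end{remark}

\begin{remark}
The rule is designed for the purpose, and the constants are far too large for
simulation. We do not decide whether the product rule converges.
Theorem~\ref{T1} shows that a proof of its convergence must use more than the
fact that it is a merging and well behaved size rule.
\end{remark}

\section{Preliminaries}\label{Sprel}

Each step takes time $1/n$, and we ignore the rounding of times. The
\emph{drift} of a quantity, or its \emph{rate} if it counts events, is $n$ times
its conditional expected increment in the next step. Its expected increment up
to a bounded stopping time is thus the expected integral of its drift. A
\emph{merger} is the addition of an edge between different components. Let
$T(x,t)$, or simply $T(x)$, be the fraction of vertices in components of size at
least $x$. It is non-decreasing in $t$. As usual, w.h.p.\ means with probability
tending to 1 as $n\to\infty$.

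We need some standard facts about the graph with $\gl n/2$ independent uniform
edges; see e.g.\ \cite[Chapter 5]{JLR} and \cite[Section 7]{JL}. The fraction of
vertices in components of size $k$ converges in probability to
$b_k(\gl)=k^{k-1}\gl^{k-1}e^{-k\gl}/k!$. We have $\sum_kb_k(1)=1$, and by
Stirling's formula, for $\frac12\le\gl\le2$ and $x\ge1$,
\begin{equation}\label{borel}
cx^{-1/2}e^{-C(\gl-1)^2x}\le1-\sum_{k<x}b_k(\gl)
\le C\bigl(x^{-1/2}+(\gl-1)_+\bigr).
\end{equation}
If $\gl\le1-\eps$, then the usual exploration bound gives, for large $n$ and all
$x$,
\begin{equation}\label{subcr}
\E T(x)\le Ce^{-c\eps^2x}.
\end{equation}

We also use the following special case of \cite[Lemma 4]{RWcont}.

\begin{lemma}[Riordan and Warnke]\label{LRW}
Fix $\alpha\in(0,1]$ and an integer $k\ge1$. In any Achlioptas process, w.h.p.\
the following holds for all $t\le1$: if $T(k,t)\ge\alpha$, then after
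$\lceil4n/(\alpha^3k)\rceil$ further steps there is a component with more than
$\alpha n/16$ vertices.
\end{lemma}

\section{The rule}\label{Srule}

Let $K$ be a large multiple of 200, let $\kappa=K/200$, and define $\eps$ by
$K=\eps^{-3.025}$. Put $u(s)=\frac12+s\eps$. For $j\ge0$, let
\begin{equation*}
k_j=8^jK,\qquad \mu_j=\eps\Bigl(\frac4{11}\Bigr)^j,\qquad
N_j=\frac{n\mu_j}{k_j}=22^{-j}N_0,
\end{equation*}
\begin{equation*}
B_j=k_j\mu_j^2\eps=\eps^{-1/40}\Bigl(\frac{128}{121}\Bigr)^j,\qquad
\gL_j=\log B_j\asymp j+\log(1/\eps).
\end{equation*}
\emph{Level $j$} consists of the sizes in $[k_j,k_{j+1})$. It will contain about
$N_j$ components and a fraction about $\mu_j$ of the vertices. Errors will be
measured in powers of the large number $B_j$. Note that
\begin{equation}\label{par}
\mu_j\le B_j^{-17},\qquad \mu_j/\eps\le(B_0/B_j)^{17},\qquad k_j\ge B_j^{36}.
\end{equation}
With $a=\log_8(11/4)$, the intended order of $T(x)$ is the decreasing function
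\begin{equation*}
\theta(x)=x^{-1/2}+\eps\min\{1,(K/x)^a\}.
\end{equation*}
It satisfies $\theta(x)\le2\eps(K/x)^a$ for all $x\ge1$. Let
$H(g)=T(\theta^{-1}(g))$ be the probability that an offered vertex satisfies
$\theta(x_i)\le g$. The rule uses this condition as a coin with success
probability about $g$. Let $\cJ$ be the set of integers
$j=\lceil1.001^i\rceil$, $i\ge0$, such that $B_j\ge K$.

For $s=r2^i$ with $r\in\{1,3,5,7,9\}$ and $i\ge0$, define the \emph{window}
\begin{equation*}
\win s=\bigl[sK,(1+\delta_s)sK\bigr),\qquad
\delta_s=\frac1{100}\Bigl(2-\frac1{\log_2(2s)}\Bigr).
\end{equation*}
The windows are disjoint, and each lies within one level. We name the following
ones:
\begin{gather*}
F_j=\win{8^j},\qquad G_j=\win{2\cdot8^j},\qquad X_j=\win{4\cdot8^j},\qquad
Z_{j+1}=\win{9\cdot8^{j}},\\
A_j=\win{7\cdot8^j},\qquad A_j'=\win{14\cdot8^j},\qquad
A_j''=\win{28\cdot8^j}.
\end{gather*}
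The stream passes through $A_j,A_j',A_j''$, the fuel lies in $F_j$, and burnt
fuel lies in $X_j$. For a set $W$ of sizes, $\#W$ is the current number of
components with size in $W$, and $m(W)$ is the fraction of vertices in them. A
component is \emph{small} if its size is at most $\kappa$. An edge is
\emph{free} if one end is in a small component and the other is in a component
of size less than $K$.

Let $\gamma_0,\gamma\in(0,1)$ be small absolute constants, chosen in
Lemmas~\ref{Lstart} and~\ref{Lnospark}. The rule follows the first of these
clauses that applies.

\begin{itemize}
\item[(R1)] Take $e_1$ if it is free.
\item[(R2)] Take $e_1$ if $x_1,x_2\in F_0$ and
$\theta(x_3),\theta(x_4)\le(\gamma_0\eps/B_0)^{1/2}$, or if
$x_1\in\win2\cup\dots\cup\win6$ and $x_2\in F_0$.
\item[(R3)] Suppose that, for some $j\ge0$, two of the four sizes are in $A_j$,
one is in $F_j$ and one is small. These types can be arranged in 12 orders. In
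the two orders with $x_1,x_2\in A_j$, take $e_1$. In eight orders an offered
edge joins $A_j$ to $F_j$; take that edge in seven of them, fixed once and for
all. The clause does not apply to the remaining three orders.
\item[(R4)] Take $e_1$ if, for some $j\ge0$, $x_1$ and $x_2$ are both in $A_j'$
or both in $A_j''$, and $x_3\in F_j$.
\item[(R5)] Take $e_1$ if, for some $j\ge1$, $x_1$ and $x_2$ are both in $F_j$
or both in $G_j$, and $x_3\in X_{j+1}\cup Z_{j+1}$.
\item[(R6)] Take $e_1$ if, for some $j\in\cJ$, $x_1=x_3\in F_j$,
$x_2\in F_{j-1}$ and $\theta(x_4)\le\gamma/B_j$.
\item[(R7)] Take $e_1$ if, for some $j\in\cJ$, $x_1\in F_j$, $x_2=1$ and
$\theta(x_3),\theta(x_4)\le\gamma/B_j$.
\item[(R8)] Take $e_1$ if, for some $x=2^iK\in[k_3,K^{3/2})$, we have
$x_1,x_2\in[x,2x)$, $x_3\in X_1$ and $\theta(x_4)\le B_0^{0.01}/(x\eps^3)$.
\item[(R9)] Take $e_2$ if it is free. Otherwise use the \emph{product rule}:
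take $e_1$ if $x_1x_2\le x_3x_4$, and $e_2$ if not.
\end{itemize}

A merger is \emph{regular} if it is made by a free edge or by (R2)--(R6), and
\emph{irregular} otherwise. Clause (R2) builds components in $A_0$ from seven
components in $F_0$. Clauses (R3) and (R4) give
\begin{equation*}
A_j+A_j\to A_j',\quad A_j+F_j\to F_{j+1},\quad
A_j'+A_j'\to A_j'',\quad A_j''+A_j''\to A_{j+1},
\end{equation*}
and (R5) and (R6) give
\begin{equation*}
F_j+F_j\to G_j,\qquad G_j+G_j\to X_j,\qquad F_j+F_{j-1}\to Z_j.
\end{equation*}
In each of these mergers, sizes in $\win s$ and $\win{s'}$ with
$s/8\le s'\le s$ add up to a size in $\win{s+s'}$ that is less than
$(1+\delta_s)(s+s')K$. Since $\delta_{s+s'}-\delta_s\ge c/\log^2(2s)$, a
component so formed at level $j$ lies at least $ck_j/\gL_j^2$ below the top of
its window.

A \emph{spark} is a merger by (R6) in which $k_j>\sqrt n$ and $v_1,v_3$ lie in
the same component. This notion is used in the analysis only; the rule itself
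does not involve $n$.

\begin{lemma}\label{Lwell}
The rule is well behaved.
\end{lemma}

\begin{proof}
Suppose that each $x_i$ is at most $S$ or equal to $x$, and let $x$ be large.
The conditions in (R1), (R2), (R8) and (R9) then do not depend on $x$. The same
is true of those in (R3)--(R7) for each fixed $j$. If $j$ is large in terms of
$S$, then (R3)--(R6) do not apply, because they need two different sizes greater
than $S$. For such $j$, (R7) can apply only to the quadruple $(x,1,x,x)$, for
which (R9) takes $e_1$ as well.
\end{proof}

We always take $K$ sufficiently large, and then $n$ sufficiently large in terms
of $K$. The positive constants $c$ and $C$ do not depend on $K,n,j$ or $\ell$.
In Sections~\ref{Ssupply}--\ref{Sspark} they do not depend on $\gamma_0$ or
$\gamma$ either. In an estimate at level $j$, $\tO(y)$ means $O(\gL_j^Cy)$. An
event is \emph{likely} if the limit superior as $n\to\infty$ of its failure
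probability tends to 0 as $K\to\infty$. Since $\sum_j\gL_j^{-2}\to0$, Markov's
inequality gives the following principle, which we use throughout:
\begin{equation}\label{markov}
\text{if $Y_j\ge0$, then it is likely that $Y_j\le\gL_j^2\E Y_j$ for all $j$.}
\end{equation}

\section{The supply of large components}\label{Ssupply}

Only (R1) is used in this section.

\begin{lemma}\label{Lsupply}
There are absolute constants $C_0$ and $c$ such that the following are likely.
\begin{enumerate}
\item $T(x,t)\le C_0(x^{-1/2}+\eps)$ and $\rho_1(t)\ge\frac1{10}$ for all
$x\ge1$ and $t\le u(4)$.
\item At time $u(-1)$ there are at most $N_jB_j^{-16}$ components of size at
least $k_j/4$, for every $j\ge0$.
\item $T(x,u(-1))\ge cx^{-1/2}$ for $1\le x\le\eps^{-2}$.
\item $T(K,u(1))\ge c\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p(t)$ be the conditional probability that $e_1$ is not free, and let
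$h(t)=\int_0^tp$. Then
\begin{equation}\label{p}
T(K)\le p\le2T(K)+T(\kappa)^2.
\end{equation}

(i), (ii): Stop the process if $h$ reaches $\eps^{3/2}$. Until then, w.h.p.\ at
most $2\eps^{3/2}n$ first edges are not free. We may draw the second edges in
these steps from a separate independent list. Thus, w.h.p., $\cG(t)$ is
contained in a graph with $(t+2\eps^{3/2})n$ independent uniform edges. By
\eqref{borel} and monotonicity in $x$ and $t$, w.h.p.
\begin{equation}\label{dom}
T(x,t)\le C\bigl(x^{-1/2}+(t-\tfrac12)_++\eps^{3/2}\bigr),
\qquad x\ge1,\quad t\le u(4).
\end{equation}
Similarly, \eqref{subcr} and the convergence in probability give
$T(\kappa,u(-1))=O(e^{-c/\eps})$ w.h.p. By \eqref{p} we get
$h(u(-1))=O(e^{-c/\eps})$ and $h(u(4))=O(\eps^2)$, so w.h.p.\ the process is not
stopped by time $u(4)$. The fraction of vertices never offered by time $t$ tends
to $e^{-4t}$, and (i) follows. Part (ii) follows from \eqref{subcr} and Markov's
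inequality, because $\eps^2k_j\ge8^j/\eps$.

(iii): W.h.p.\ only $O(e^{-c/\eps}n)$ first edges are rejected before $u(-1)$.
Deleting an edge from a graph reduces the number of vertices in components of
size at least $x$ by at most $2x$. Now apply \eqref{borel} to the graph of all
first edges.

(iv): For $k\le\kappa$, the drift of $\rho_k$ is at most
\begin{equation*}
k(1+p)\sum_{i=1}^{k-1}\rho_i\rho_{k-i}-2k(1-p)\rho_k+o(1).
\end{equation*}
Hence $y_k=\rho_ke^{2k(t-h)}$ has drift at most
$k(1+p)\sum_iy_iy_{k-i}+o(1)$. Its increments are $O(1/n)$ for fixed $K$, so its
martingale part is w.h.p.\ uniformly $o(1)$. The functions
$k^{k-1}(2t)^{k-1}/k!$ solve $y_k'=k\sum_iy_iy_{k-i}$ with the same initial
values. Induction on $k$ therefore gives, with $\gl=2t+2h(t)$,
\begin{equation}\label{rhok}
\rho_k(t)\le b_k(\gl)e^{4kh(t)}+o(1)
=\gl^{-1}b_k(1)\bigl(\gl e^{1-\gl+4h(t)}\bigr)^k+o(1).
\end{equation}

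Let $\eta\le1/60$ be a small constant, and suppose that
$T(K,u(1))\le\eta^3\eps$. Then $h(u(1))\le5\eta^3\eps^2$ by \eqref{p} and
\eqref{dom}. For $t\in[u(\eta),u(1)]$ we have
$\log\gl+1-\gl\le-\frac43\eta^2\eps^2$, so \eqref{rhok} yields
\begin{equation*}
\rho_k(t)\le\gl^{-1}b_k(1)e^{-\eta^2\eps^2k}+o(1).
\end{equation*}
Summing over $k\le\kappa$, we see that at least $\eps n$ vertices are outside
small components at time $u(1)$. On the other hand, the number of components
that are not small can increase only when a component with size in
$(\kappa/2,\kappa]$ is offered. W.h.p.\ this happens $O(e^{-c\eta^2/\eps}n)$
times in $[u(\eta),u(1)]$. By \eqref{dom} at time $u(\eta)$, at most
$C\eta\eps n/\kappa$ components are therefore not small at time $u(1)$. Those of
size less than $K$ contain at most $200C\eta\eps n\le\eps n/2$ vertices, if
$\eta$ is small enough. Hence $T(K,u(1))\ge\eps/2$, a contradiction.
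\end{proof}

From now on we condition on the event in (ii). All counts and integrals start at
time $u(-1)$.

\section{The irregular mergers}\label{Sirr}

We follow components through irregular mergers as follows. Each component
present at time $u(-1)$ begins a \emph{line}. A regular merger ends two lines and
begins a new one. In an irregular merger the line of the larger component
continues, with ties broken arbitrarily, and the other line is \emph{swallowed}.
The \emph{home} of a line begun by (R2)--(R6) is the window in which it begins.
The home of every other line is $F_0$.

A line becomes \emph{$j$-exceptional} when it is at level $j$ but outside its
home, or when it leaves level $j$ in an irregular merger, by growing or by being
swallowed. Let $\gD_j(t)$ be the number of lines that have become
$j$-exceptional by time $t$. For a window $W\ne F_0$ at level $j$ we then have
\begin{equation}\label{balance}
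\#W=\text{(lines begun by (R2)--(R6) in $W$)}
-\text{(lines ended regularly in $W$)}+O(\gD_j).
\end{equation}
The same holds for $F_0$ if the first term is replaced by $P(t)$, the number of
lines with home $F_0$ that have been at level 0.

Let $\gG_j(t)$ be the sum of $\min(x,y)/k_j$ over the irregular mergers up to
time $t$ between components of sizes $x$ and $y$, at least one of which lies in
$[k_j/4,8k_j)$.

\begin{lemma}\label{Lexc}
At all times, $\gD_j\le C\gL_j^2\gG_j+N_jB_j^{-16}$.
\end{lemma}

\begin{proof}
The last term covers the lines of size at least $k_j/4$ at time $u(-1)$. A line
swallowed at level $j$ contributes at least 1 to $\gG_j$. Any other
$j$-exceptional line has reached size $k_j$ and has passed the top of its home.
If it began below $k_j/2$, then it had a size in $[k_j/4,k_j/2)$ at some time,
since a merger at most doubles its size. Otherwise it began at least
$ck_j/\gL_j^2$ below the top of its home. (A line begun by a free edge starts
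below $1.005K$, and the top of $F_0$ is $1.01K$.) In both cases it has gained at
least $ck_j/\gL_j^2$ vertices in mergers counted by $\gG_j$. Each merger is used
at most twice in this argument.
\end{proof}

We use two stopping times. Let $\zeta$ be the first time $t\ge u(-1)$ at which
either $t=u(4)$ or one of the following fails:
\begin{gather}
T(x,t)\le C_0(x^{-1/2}+\eps)\text{ for all }x\ge1,\quad\text{and}\quad
\rho_1(t)\ge\tfrac1{10},\label{z1}\\
T(k_j,t)\le\gL_j^3\mu_j\text{ for all }j\ge0,\label{z2}\\
\int^tm(X_1)\le\eps^2B_0^{-0.05}.\label{z3}
\end{gather}
Let $\gs\le\zeta$ be the first time at which $t=\zeta$, or a spark occurs, or the
following fails:
\begin{equation}\label{quiet}
\#X_1\le N_1B_1^{-2.1},\qquad
\#X_j+\#Z_j\le N_jB_j^{-7/4}\text{ for all }j\ge2.
\end{equation}
Before $\zeta$, \eqref{z1} and \eqref{z2} give
\begin{equation}\label{tail}
T(x)\le C\log^3(x/\eps)\,\theta(x),\qquad x\ge1.
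\end{equation}
Let $\gG_j^*$ be the part of $\gG_j$ that comes from the product rule in (R9).

\begin{lemma}\label{Lirr}
For all $j\ge0$:
\begin{enumerate}
\item $\E\gG_j^*(\zeta)=\tO(N_jB_j^{-16})$. Moreover, $\gG_1=\gG_1^*$ at all
times.
\item $\E\gG_j(\zeta)=\tO(N_jB_j^{-0.04})$.
\item $\E\gG_j(\gs)=\tO(N_jB_j^{-2})$. If $j\in\cJ$, this holds for
$\gG_j(\zeta)$ too.
\end{enumerate}
The bounds for $\gG_j$ hold also for $\gD_j$.
\end{lemma}

\begin{proof}
(i): Splitting the range of $x_3$ dyadically, and using \eqref{tail} and
$\theta(x)\le2\eps(K/x)^a$, we find that before $\zeta$
\begin{equation*}
\P\bigl(x_3x_4\ge z\mid\cG(t)\bigr)\le C\log^7(z/\eps)\,\eps^2(K^2/z)^a,
\qquad z\ge1.
\end{equation*}
For $z=k_jy/4$ with $1\le y\le8k_j$, this is $\tO(\mu_j^2(k_j/y)^a)$. The product
rule takes an edge only if the other edge has at least as large a product.
Summing over the powers of two $y\le8k_j$, we bound the drift of $\gG_j^*$ by
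\begin{equation*}
CnT(k_j/4)\sum_y\frac y{k_j}\,T(y)\,\tO\bigl(\mu_j^2(k_j/y)^a\bigr)
=\tO\Bigl(n\mu_j^4\sum_y(y/k_j)^{1-2a}\Bigr)=\tO(n\mu_j^4).
\end{equation*}
The time available is $5\eps$, and $n\mu_j^4\eps=N_jB_j\mu_j\le N_jB_j^{-16}$.
Neither (R7) nor (R8) contributes to $\gG_1$.

(ii), (iii): Clause (R7) contributes to $\gG_j$ only if $j\in\cJ$. Its
contribution to the drift is then at most
$nk_j^{-1}m(F_j)H(\gamma/B_j)^2=\tO(N_jB_j^{-2})$. Clause (R8) contributes only
if $k_j\le8K^{3/2}$, which excludes $j\in\cJ$. Its contribution to the drift is
\begin{equation*}
\tO\Bigl(n\mu_j^2\,m(X_1)\frac{B_0^{0.01}}{k_j\eps^3}\Bigr)
=\tO\Bigl(N_j\,\frac{\mu_j}{\eps}\,B_0^{0.01}\,\frac{m(X_1)}{\eps^2}\Bigr).
\end{equation*}
The integral of $m(X_1)/\eps^2$ is $O(B_0^{-0.05})$ up to $\zeta$, by
\eqref{z3}, and $O(B_0^{-2.1})$ up to $\gs$, by \eqref{quiet}. The bounds follow
from \eqref{par}, and the last statement from Lemma~\ref{Lexc}.
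\end{proof}

\section{The stream}\label{Sstream}

Let $I_j(t)$ be the number of regular mergers that form a component in $A_j$.
Let $\alpha_j(t)$ and $\beta_j(t)$ count the mergers $A_j+A_j$ and $A_j+F_j$ made
by (R3). Let $\beta_j^*(t)$ count those of the latter kind in which the two
offered vertices of type $A_j$ lie in the same component. When these two
vertices are required to lie in different components, the 12 orders in (R3) are
equally probable. Hence
\begin{equation*}
M_j=7\alpha_j-2(\beta_j-\beta_j^*)
\end{equation*}
is a martingale, whatever the current densities of the types may be. By
\eqref{balance},
\begin{equation}\label{ab}
\begin{split}
I_j&=\#A_j+2\alpha_j+\beta_j+O(\gD_j),\\
\alpha_j&=\#A_j'+2\#A_j''+4I_{j+1}+O(\gD_{j+1}).
\end{split}
\end{equation}
Eliminating $\alpha_j$ and $\beta_j$, and recalling that $N_j=22N_{j+1}$, we
obtain the basic recursion
\begin{equation}\label{rec}
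\frac{I_{j+1}}{N_{j+1}}
=\frac{I_j-D_j-\beta_j^*+\frac12M_j+O(\gD_j+\gD_{j+1})}{N_j},
\end{equation}
where $D_j=\#A_j+\frac{11}2\#A_j'+11\#A_j''\ge0$.

Let $U_j(t)$ be the number of lines that have been at level $j$ by time $t$.

\begin{lemma}\label{Lupper}
For all $j\ge0$, we have $\E U_j(\zeta)\le CN_j$ and
$\E T(k_j,\zeta)\le C\mu_j$. It is likely that \eqref{z1} and \eqref{z2} still
hold at time $\zeta$.
\end{lemma}

\begin{proof}
By \eqref{z1}, $P(\zeta)\le CN_0$. Each merger by (R2) reduces the number of
components of size at least $K$, so also $I_0(\zeta)\le U_0(\zeta)\le CN_0$. Take
expectations in \eqref{rec} at time $\zeta$ and drop the terms $D_j$ and
$\beta_j^*$. The errors are summable by Lemma~\ref{Lirr}(ii), so
$\E I_j(\zeta)\le CN_j$ for all $j$.

Let $j\ge1$. Regular mergers begin
$\alpha_{j-1}+\beta_{j-1}\le I_{j-1}+C\gD_{j-1}$ lines in $A_{j-1}'$ and $F_j$.
Every other regular merger that begins a line at level $j$ uses up a component
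in the preceding window of one of the chains $(A_{j-1}',A_{j-1}'',A_j)$,
$(F_j,G_j,X_j)$ and $(F_j,Z_j)$. Hence $U_j\le C(I_{j-1}+\gD_{j-1}+\gD_j)$, which
gives the first bound. The second follows from
$T(k_j)\le8n^{-1}\sum_{i\ge j}k_iU_i$.

By \eqref{markov}, it is likely that
$T(k_j,\zeta)\le C\gL_j^2\mu_j\le\gL_j^3\mu_j$ for all $j$. For \eqref{z1} we
use Lemma~\ref{Lsupply}(i).
\end{proof}

The next lemma says that components cannot wait long in a window when their
catalyst is present.

\begin{lemma}\label{Lwait}
Let either $W\in\{A_j,A_j',A_j''\}$ and $W'=F_j$, or $j\ge1$, $W\in\{F_j,G_j\}$
and $W'=X_{j+1}\cup Z_{j+1}$. It is likely that, for all $j$ and all these
pairs,
\begin{equation*}
\int^\zeta\#W(\#W-1)\,m(W')\dd t=\tO\bigl(N_j^2\mu_j\eps/B_j\bigr).
\end{equation*}
\end{lemma}

\begin{proof}
Before $\zeta$, regular mergers $W+W$ occur at rate at least
\begin{equation*}
cn(k_j/n)^2\,\#W(\#W-1)\,m(W').
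\end{equation*}
Their number is at most $U_j+U_{j+1}$. Since $n/k_j^2=N_j\mu_j\eps/B_j$, the
result follows from Lemma~\ref{Lupper} and \eqref{markov}.
\end{proof}

\section{The sparks}\label{Sspark}

The rule sees only that $x_1=x_3$ in (R6), and not whether $v_1$ and $v_3$ are
in the same component. The purpose of (R7) is to ensure that different
components in $F_j$ seldom have the same size. Let $V_j(t)$ be the number of
mergers $F_j+F_{j-1}$ made by (R6), and $V_j'(t)$ the number of these that are
not sparks. Both vanish unless $j\in\cJ$.

\begin{lemma}\label{Lfalse}
We have $\E V_j'(\zeta)=\tO(N_jB_j^{-2})$ and
$\E V_j(\zeta)=\tO(N_jB_j^{-2}+1)$.
\end{lemma}

\begin{proof}
Fix $j\in\cJ$, drop the index $j$ from $k,\mu,N,B$, and write $H=H(\gamma/B)$.
The mergers with $v_1$ and $v_3$ in the same component have rate
\begin{equation}\label{sparkrate}
n\sum_{|\cC|\in F_j}\frac{|\cC|^2}{n^2}\,m(F_{j-1})H
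\asymp k\,m(F_j)\,m(F_{j-1})\,H,
\end{equation}
where the sum is over components. Before $\zeta$ this is
$\tO(k\mu^2/B)=\tO(1/\eps)$, so the expected number of these mergers is
$\tO(1)$. They are sparks unless $k\le\sqrt n$, and in that case $N\ge B^2$. It
remains to bound the mergers with $v_1$ and $v_3$ in different components. Their
rate is $\tO(k^2\mu HQ/n)$, where $Q$ is the number of ordered pairs of different
components in $F_j$ of equal size.

Let $w=B^{10}$ and
\begin{equation*}
\Phi=\sum_{\cC\ne\cC'}\exp\bigl(-\bigl||\cC|-|\cC'|\bigr|/w\bigr),
\end{equation*}
summing over ordered pairs of components in $F_j$. Before $\zeta$ we have
$\#F_j=\tO(N)$. By (R7), a component of size $x\in F_j$ gains one vertex at rate
$x\rho_1H^2$. This gives a term of $\Phi$ with equal sizes a drift at most
$-ckH^2/w$. It gives a term with sizes $x>y$ a drift at most
\begin{equation*}
\rho_1H^2e^{-(x-y)/w}\bigl(x(e^{-1/w}-1)+y(e^{1/w}-1)\bigr)\le Ck/w^2.
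\end{equation*}
Departures from $F_j$ only decrease $\Phi$. There are at most $U_j$ arrivals in
$F_j$, and each increases $\Phi$ by $\tO(N)$. If the product rule adds $y$
vertices to a component that stays in $F_j$, then $\Phi$ increases by
$\tO(Ny/w)$, and these numbers $y$ sum to at most $k\gG_j^*$. Nothing else
changes $\Phi$. Initially $\Phi\le N^2$, and always $\Phi\ge0$. Hence
Lemmas~\ref{Lirr}(i) and~\ref{Lupper} give
\begin{equation*}
\frac kw\,\E\int^\zeta H^2Q\dd t
=\tO\Bigl(N^2\Bigl(1+\frac{k\eps}{w^2}+\frac{kB^{-16}}w\Bigr)\Bigr).
\end{equation*}
Since $k\ge B^{36}$ and $\eps\ge1/B$, it follows that
$\E\int^\zeta H^2Q=\tO(\eps N^2B^{-10})$. Also $\E\int^\zeta Q=\tO(\eps N^2)$,
so $\E\int^\zeta HQ=\tO(\eps N^2B^{-5})$ by the Cauchy--Schwarz inequality. The
expected number of the mergers in question is thus
$\tO(k^2\mu\eps N^2B^{-5}/n)=\tO(NB^{-4})$.
\end{proof}

We now show that the fuel does not burn without a spark.

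\begin{lemma}\label{Lquiet}
It is likely that $\#G_j\le N_jB_j^{-0.74}$ for all $j\ge1$ and $t\le\gs$, and
that either $\gs=u(4)$ or a spark occurs at time $\gs$.
\end{lemma}

\begin{proof}
Before $\gs$ we have $m(X_{j+1}\cup Z_{j+1})\le C\mu_jB_j^{-7/4}$. Note that
$n\eps\mu_j^3=N_jB_j$. The expected number of mergers $F_j+F_j$ by (R5) up to
time $\gs$ is therefore $\tO(N_jB_j^{-3/4})$. The bound on $\#G_j$ follows from
\eqref{balance}, Lemma~\ref{Lirr}(iii) and \eqref{markov}.

The expected number of mergers $G_j+G_j$ by (R5), up to time $\gs$ and while
$\#G_j\le N_jB_j^{-0.74}$, is at most
\begin{equation*}
Cn\eps\bigl(\mu_jB_j^{-0.74}\bigr)^2\mu_jB_j^{-7/4}=CN_jB_j^{-2.23}.
\end{equation*}
By Lemmas~\ref{Lirr} and~\ref{Lfalse}, it is thus likely that at time $\gs$,
unless a spark occurs then,
\begin{equation*}
\#X_1=\tO(N_1B_1^{-2.23}),\qquad \#X_j+\#Z_j=\tO(N_jB_j^{-2})\quad(j\ge2).
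\end{equation*}
In that case \eqref{quiet} holds at time $\gs$. So does \eqref{z3}, since the
integral is $O(\eps^2B_0^{-2.1})$. By Lemma~\ref{Lupper}, it is likely that
\eqref{z1} and \eqref{z2} hold as well. The only remaining possibility is
$\gs=u(4)$.
\end{proof}

\begin{lemma}\label{Lnospark}
If $\gamma$ is a sufficiently small constant, then $\P(\gs=u(4))\ge\frac23$.
\end{lemma}

\begin{proof}
Sparks occur only at levels $j\in\cJ$ with $\sqrt n<k_j\le n$, and there are at
most 700 such levels. By Lemma~\ref{Lupper} and Markov's inequality, there is an
absolute constant $C_1$ such that, with probability at least $7/8$,
\begin{equation*}
T(k_{j-1})\le C_1\mu_j\qquad\text{and}\qquad H(\gamma/B_j)\le C_1\gamma/B_j
\end{equation*}
for all these $j$ at time $\zeta$, and hence at all earlier times. While these
bounds hold, \eqref{sparkrate} shows that the total rate of sparks is at most
$C\gamma/\eps$. So the probability of a spark by time $\zeta$ is at most
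$\frac18+5C\gamma$, which is at most $\frac14$ for small $\gamma$. Now apply
Lemma~\ref{Lquiet}.
\end{proof}

\section{The fuel}\label{Sfuel}

We turn to lower bounds, beginning at level 0.

\begin{lemma}\label{Lstart}
If $\gamma_0$ is a sufficiently small constant, then there is $c_1>0$ such that
the following is likely: if $\zeta>u(3)$, then $\#F_0\ge c_1N_0$ throughout
$[u(1),\zeta]$, and $I_0(u(2))\ge c_1N_0$.
\end{lemma}

\begin{proof}
A vertex enters a component of size at least $K$ either when two smaller
components merge, which increases $P$ by one, or in an irregular merger with a
component of size at least $K$. Hence
\begin{equation*}
nT(K,t)\le nT(K,u(-1))+2KP(t)+\sum_jk_j\gG_j(t).
\end{equation*}
By Lemmas~\ref{Lsupply}(ii) and~\ref{Lirr}(ii), it is likely that the first and
last terms on the right are at most $\eps nB_0^{-0.03}$ up to time $\zeta$.
Lemma~\ref{Lsupply}(iv) then gives $P(u(1))\ge c_2N_0$, with $c_2$ independent of
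$\gamma_0$.

Let $S(t)$ count the mergers $F_0+F_0$ by (R2), and let
$W=\win2\cup\dots\cup\win6$. By \eqref{balance},
\begin{equation}\label{level0}
\#F_0\ge P-8S-C\gD_0,\qquad I_0\ge S-\#W-C\gD_0.
\end{equation}
(Each merger counted by $S$ uses two components of $F_0$, and leads to the use of
at most five more in (R2) and one in (R3).) For $g=(\gamma_0\eps/B_0)^{1/2}$,
Lemma~\ref{Lsupply}(i),(iii) gives $H(g)\asymp g$. So the rate of $S$ is at most
$Cn\eps^2g^2=C\gamma_0N_0/\eps$, with $C$ absolute, and it is at least
$c\gamma_0N_0/\eps$ while $\#F_0\ge c_2N_0/2$. Moreover, w.h.p.\ $S$ differs from
the integral of its rate by $o(n)$. If $\gamma_0$ is small, \eqref{level0} thus
gives $\#F_0\ge c_2N_0/2$ on $[u(1),\zeta]$, and then $S(u(1.5))\ge cN_0$.

On $[u(1),\zeta]$, the mergers $W+F_0$ now have rate at least $cK\eps\,\#W$, and
there are at most $U_0\le CN_0$ of them. Since $K\eps^2>1/\eps$, Markov's
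inequality shows that it is likely that $\#W\le\eps^{1/2}N_0$ at some time in
$[u(1.5),u(2)]$. Apply \eqref{level0} at that time.
\end{proof}

Choose $J=J(n)\in\cJ$ such that
\begin{equation}\label{J}
B_J^{0.6}\le N_J\le B_J^{0.8}.
\end{equation}
This is possible for every large $n$. Indeed, \eqref{J} defines an interval of
indices whose endpoints are asymptotic to
$\log n/(\log22+q\log\frac{128}{121})$ for $q=0.8$ and $q=0.6$, and the ratio of
these exceeds $1.003$. We have $k_J>\sqrt n$, and $N_j\ge B_j^{0.6}$ for all
$j\le J$.

\begin{lemma}\label{Lfuel}
The following is likely: if $\gs>u(3)$, then
\begin{align}
\#F_j+2\#G_j+4\#X_j&\ge cN_j,&&1\le j\le J,\quad u(3)\le t\le\zeta,
\label{fuel}\\
T(x,t)&\ge c\,\theta(x),&&1\le x\le k_J,\quad t\ge u(3).\label{lowtail}
\end{align}
\end{lemma}

\begin{proof}
We first bound the errors in \eqref{rec}. By Doob's inequality and
Lemma~\ref{Lupper}, $\E\max_{t\le\zeta}M_j^2\le CN_j$. The rate of $\beta_j^*$
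is at most $Ck_jm(A_j)m(F_j)$. Before $\zeta$, the rate of $\beta_j$ is at least
$cn\,m(A_j)^2m(F_j)$, and $\E\beta_j(\zeta)\le CN_j$. By the Cauchy--Schwarz
inequality,
\begin{equation*}
\E\beta_j^*(\zeta)\le Ck_j(N_j/n)^{1/2}(\eps\mu_j)^{1/2}=CB_j^{1/2}.
\end{equation*}
Since $N_j\ge B_j^{0.6}$, these bounds and Lemma~\ref{Lirr}(ii) make it likely
that
\begin{equation}\label{rec2}
\frac{I_{j+1}}{N_{j+1}}\ge\frac{I_j-D_j}{N_j}-B_j^{-0.03},
\qquad j\le J,\quad t\le\zeta.
\end{equation}

Next, for $j\ge1$, \eqref{balance} gives
\begin{equation*}
\#F_j+2\#G_j+4\#X_j=\beta_{j-1}-\beta_j-V_j-V_{j+1}+O(\gD_j).
\end{equation*}
By \eqref{ab}, we have $\beta_j\le I_j+C\gD_j$ and
\begin{equation*}
\beta_{j-1}\ge\tfrac72\alpha_{j-1}-\tfrac12|M_{j-1}|
\ge14I_j-\tfrac12|M_{j-1}|-C\gD_j.
\end{equation*}
Using Lemma~\ref{Lfalse} as well, we see that it is likely that
\begin{equation}\label{fuel2}
\#F_j+2\#G_j+4\#X_j\ge13I_j-N_jB_j^{-0.03},
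\qquad 1\le j\le J,\quad t\le\zeta.
\end{equation}

Assume \eqref{rec2}, \eqref{fuel2}, the likely events of the preceding lemmas,
and $\gs>u(3)$. Let $\tau_0=u(2)$ and $\tau_{j+1}=\tau_j+\eps B_j^{-1/2}$, so that
$\tau_j<u(3)$ for all $j$. We prove by induction that, for $j\le J$,
\begin{equation}\label{ind}
I_j(\tau_j)/N_j\ge c_1-2\sum_{i<j}B_i^{-0.03}\ge c_1/2.
\end{equation}
The case $j=0$ is Lemma~\ref{Lstart}. Suppose that \eqref{ind} holds for some
$j<J$. Then $\#F_j\ge c_1N_j$ throughout $[\tau_j,\tau_{j+1}]$. For $j=0$ this is
Lemma~\ref{Lstart}; for $j\ge1$ it follows from \eqref{fuel2}, because $\#G_j$
and $\#X_j$ are negligible by Lemma~\ref{Lquiet} and \eqref{quiet}. By
Lemma~\ref{Lwait}, there is a time in this interval at which
$\#W(\#W-1)=\tO(N_j^2B_j^{-1/2})$ for all three $W\in\{A_j,A_j',A_j''\}$. At that
time $D_j\le N_jB_j^{-0.03}$. Since $I_j$ and $I_{j+1}$ are non-decreasing,
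\eqref{rec2} gives \eqref{ind} for $j+1$.

Now \eqref{fuel} follows from \eqref{ind} and \eqref{fuel2}. The components
counted by $I_j$ are disjoint when formed, so
$T(k_j,u(3))\ge k_jI_j(u(3))/n\ge c\mu_j$ for $j\le J$. Together with
Lemma~\ref{Lsupply}(iii), this gives \eqref{lowtail}.
\end{proof}

\section{The giant}\label{Sgiant}

Fix $\ell$, and let $\mathcal S$ be the event that a spark at level $J$ occurs at
time $\gs$, with $u(3)<\gs\le u(4)-\eps/(2\ell)$. Define the stopping time
\begin{equation*}
\gs'=\gs+\eps\sum_{j=1}^{J-1}B_j^{-0.1}=\gs+O(\eps B_0^{-0.1}).
\end{equation*}

\begin{lemma}\label{Lfire}
It is likely that, if $\mathcal S$ occurs, then $\zeta>\gs'$ and $\#X_1\ge cN_1$
at time $\gs'$.
\end{lemma}

\begin{proof}
Assume $\mathcal S$ and the likely events above. Then \eqref{z1} and \eqref{z2}
hold at time $\zeta$, and $\gs'<u(4)$. Up to time $\min(\zeta,\gs')$, the
integral in \eqref{z3} is at most $C\eps^2(B_0^{-2.1}+B_0^{-0.1})$, so
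\eqref{z3} holds too. Hence $\zeta>\gs'$.

We show, for $j=J-1,J-2,\dots,1$ in turn, that
\begin{equation}\label{cat}
m(X_{j+1}\cup Z_{j+1})\ge c\mu_jB_j^{-0.8}
\end{equation}
from time $\gs+\eps\sum_{i=j+1}^{J-1}B_i^{-0.1}$ until $\zeta$. By
Lemma~\ref{Lirr}(iii) and \eqref{J}, it is likely that $\gD_J(\zeta)=0$. No
regular merger uses a component in $Z_J$, so the component formed by the spark
then stays in $Z_J$ until $\zeta$. It holds a fraction at least
$k_J/n=\mu_J/N_J\ge\mu_JB_J^{-0.8}$ of the vertices. This proves \eqref{cat} for
$j=J-1$.

Suppose that \eqref{cat} holds for $j$. By Lemma~\ref{Lwait}, within a further
time $\eps B_j^{-0.1}$ there is a moment at which
\begin{equation*}
\#F_j+\#G_j\le2+\tO(N_jB_j^{-0.05}).
\end{equation*}
At that moment $\#X_j\ge cN_j$ by \eqref{fuel}. The constant here comes from
\eqref{fuel} alone, so it does not deteriorate in the induction. No regular
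merger uses a component in $X_j$, and $\gD_j(\zeta)=\tO(N_jB_j^{-0.04})$, so
$\#X_j\ge cN_j/2$ from then until $\zeta$. For $j\ge2$ this gives \eqref{cat}
for $j-1$, and for $j=1$ it proves the lemma.
\end{proof}

\begin{lemma}\label{Lgiant}
It is likely that, if $\mathcal S$ occurs, then
$L_1\bigl(\gs+\eps/(2\ell)\bigr)\ge\eps^2n$.
\end{lemma}

\begin{proof}
We now follow the process beyond $\zeta$. Let $\gs''$ be the first time
$t\ge\gs'$ at which $T(K^{3/2},t)\ge\eps^{1.1}$, or \eqref{z1} fails, or
$t=\gs'+\eps B_0^{-0.005}$. On $\mathcal S$ we have $\gs''<u(4)$, so by
Lemma~\ref{Lsupply}(i) we may assume that \eqref{z1} does not fail.

First we show that the components in $X_1$ survive until $\gs''$. A merger
counted by $\gG_1$ is made by the product rule, between a size in $[2K,64K)$ and
some size $y$. The other offered edge is not free, which has probability
$O(\eps)$. By \eqref{z1},
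$\sum_{y<K^{0.9}}y\rho_y\le C\eps K^{0.9}$, so the sizes $y<K^{0.9}$ contribute
$O(n\eps^3K^{-0.1})=O(n\eps^{3.3})$ to the drift of $\gG_1$. If $y\ge K^{0.9}$,
the other edge has product at least $K^{1.9}$. It then has either an end of size
at least $K^{3/2}$, or ends of sizes at least $K^{0.95}$ and $K^{0.4}$. On
$[\gs',\gs'')$ this has probability $O(\eps^{1.1}+\eps K^{-0.2})=O(\eps^{1.1})$.
So these $y$ contribute $O(n\eps^{3.1})$. Consequently,
\begin{equation*}
\E\bigl(\gG_1(\gs'')-\gG_1(\gs')\bigr)\le Cn\eps^{4.1}=CN_0\eps^{0.075}.
\end{equation*}
By Lemmas~\ref{Lexc}, \ref{Lirr}(i) and~\ref{Lfire}, it is likely that on
$\mathcal S$ we have $m(X_1)\ge c\eps$ throughout $[\gs',\gs'']$. We may assume
\eqref{lowtail} as well.

Consider a time in $[\gs',\gs'')$ at which $m(X_1)\ge c\eps$ and
\eqref{lowtail} hold. There are $O(\gL_0)$ intervals $[x,2x)$ in (R8). Since
$T(k_3)\ge c\eps$ and $T(K^{3/2})<\eps^{1.1}$, one of them holds a fraction at
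least $c\eps/\gL_0$ of the vertices. Two components in that interval merge at
rate at least
\begin{equation*}
cn\Bigl(\frac\eps{\gL_0}\Bigr)^2\cdot\eps\cdot\frac{B_0^{0.01}}{x\eps^3}.
\end{equation*}
(If an earlier clause applies to a quadruple in (R8), it also takes $e_1$.) Each
such merger moves at least $2x$ vertices out of the interval, so vertices make
such moves at rate at least $cnB_0^{0.01}/\gL_0^2$. A vertex leaves each interval
at most once, so by \eqref{z1} there are at most $C\gL_0\eps n$ moves up to time
$\gs''$. The expected total length of the times considered is therefore at most
$C\eps\gL_0^3B_0^{-0.01}$. By Markov's inequality, it is likely that on
$\mathcal S$ we have $\gs''<\gs'+\eps B_0^{-0.005}$, and hence
$T(K^{3/2},\gs'')\ge\eps^{1.1}$.

Finally, apply Lemma~\ref{LRW} with $\alpha=\eps^{1.1}$ and
$k=\lceil K^{3/2}\rceil$. After a further time $O(\eps^{1.2})$ there is a
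component with at least $\eps^{1.1}n/16\ge\eps^2n$ vertices. The total time since
$\gs$ is $O(\eps B_0^{-0.005})$, which is less than $\eps/(2\ell)$ for large $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
The rule is well behaved by Lemma~\ref{Lwell}. If \eqref{z2} holds and level $j$
is occupied, then $N_j\ge\gL_j^{-3}$, and so $k_j\le n^{\log8/\log22+o(1)}$.
Since $\log8/\log22<0.68$, condition \eqref{z2} implies $L_1\le n^{0.7}$. As
$t_\ell=u(4)$, Lemmas~\ref{Lupper} and~\ref{Lnospark} give \eqref{t2b}.

Let $\mathcal S_i\subseteq\mathcal S$ be the event that a spark at level $J$
occurs at time $\gs$, with $t_{i-1}<\gs\le t_{i-1}+\eps/(2\ell)$. At most one
spark occurs up to time $\gs$. Hence, if $r(t)$ denotes the rate
\eqref{sparkrate} for $j=J$,
\begin{equation*}
\P(\mathcal S_i)=\E\int_{t_{i-1}}^{t_{i-1}+\eps/(2\ell)}
r(t)\,\mathbf 1[t<\gs]\dd t.
\end{equation*}
With probability at least $\frac12$, we have $\gs=u(4)$ and the events in
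Lemmas~\ref{Lquiet} and~\ref{Lfuel} hold. Then, throughout $[u(3),u(4))$, both
$m(F_J)$ and $m(F_{J-1})$ are at least $c\mu_J$, and
$H(\gamma/B_J)\ge c\gamma/B_J$. Thus $r(t)\ge ck_J\mu_J^2/B_J=c/\eps$. It follows
that $\P(\mathcal S_i)\ge c/\ell$, with $c$ independent of $K$.

On $\mathcal S_i$, condition \eqref{z2} holds at time $t_{i-1}$, so
$L_1(t_{i-1})\le n^{0.7}$. By Lemma~\ref{Lgiant}, we can choose $K$ so large
that, for large $n$, the probability that $\mathcal S_i$ occurs and
$L_1(t_i)<\eps^2n$ is at most $c/(2\ell)$. This proves \eqref{t2a}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Take $\ell=2$, $t_-=t_1$ and $t_+=t_2$ in Theorem~\ref{T2}, and use the
monotonicity of $L_1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1}]
The variance bound is immediate from Theorem~\ref{T1}. An increasing function
has continuity points in $[t_-,t_+]$, so there is no scaling limit along any
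subsequence. For merging rules, local convergence implies global convergence
\cite[Theorem 3]{RWcont}. For merging, well behaved rules, the differential
equations have a solution, and its uniqueness implies global convergence
\cite[Theorem 1 and Remark 2]{RWode}. The remaining statements follow.
\end{proof}

\end{document}
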